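\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[totalwidth=450pt, totalheight=717pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Err}{\mathcal O}
\newcommand{\Dom}{\mathcal D}
\newcommand{\Sob}{\mathsf H}
\newcommand{\Lsqr}{\mathsf L_2}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
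\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[A short proof of the approximation of vertex couplings]
{A short proof that Schr\"odinger operators on thin branched manifolds
approximate every vertex coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Exner and Post that
magnetic Schr\"odinger operators on thin tubular networks approximate
all self-adjoint vertex couplings in the norm-resolvent sense. We
average the resolvent equation over the cross-sections and check that
the averages almost satisfy the vertex conditions. No convergence result
for an intermediate graph is needed. For the same operators, the error
bound in terms of the tube diameter $\eps$ improves from
$\Err(\eps^{1/28})$ to $\Err(\eps^{1/5})$.
\end{abstract}

\maketitle

%----------------------------------------------------------------------
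\section{Introduction}
\label{sec:intro}
%----------------------------------------------------------------------

A quantum graph describes a particle moving in a network of wires whose
width is neglected. At a junction of $n$ wires, self-adjointness leaves
$n^2$ real parameters free, and one would like to know which of their
values can be produced by a network of small positive width $\eps$. The
study of such limits goes back to Ruedenberg and Scherr~\cite{RS53}. For
the Neumann Laplacian on a uniformly shrinking network one obtains the
Kirchhoff coupling~\cite{S00,RS01,KZ01,EP05,P06}; the subject is treated
at length in~\cite{P12}.

Other couplings appear when potentials are added. Exner and Post obtained
the $\delta$ and $\delta'_{\mathrm s}$ couplings in~\cite{EP09} and all
couplings in~\cite{EP13}. They replace the vertex by a web of tubes of
length $2d$, where $d=\eps^\alpha$, carrying electric and magnetic
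potentials. The main theorem of~\cite{EP13} says that, after the natural
identification of the spaces, the resolvents on the network and on the
star graph differ in norm by
\begin{equation}
  \label{eq:old}
  \Err\bigl(\eps^{\min\{1-13\alpha,\,\alpha\}/2}\bigr),
  \qquad 0<\alpha<1/13 .
\end{equation}

Their proof has two parts. One is the theorem of Cheon, Exner and
Turek~\cite{CET10}, which develops an idea of Cheon and
Shigehara~\cite{CS98}; it treats the web of width zero by a long
computation with resolvent kernels. The other compares that web with the
manifold, using relative form bounds, identification maps between
Sobolev spaces, and the theory of quasi-unitary equivalence. Graphs with
shrinking edges have since been studied in considerable
generality~\cite{BLS19,C19,B22}, and order-sharp estimates have been
found for Neumann Laplacians on thin domains~\cite{CEK22}, but we know of
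no other proof of the theorem of~\cite{EP13}.

The purpose of this paper is to prove it directly, for the same manifolds
and operators. We start from a solution of the resolvent equation on the
manifold and make three observations.
\begin{enumerate}
\item Its cross-sectional averages solve the one-dimensional equation
  exactly. Testing the equation with a cut-off function and with the
  solution itself shows that they satisfy $\delta$ conditions at the
  junctions up to a small error.
\item On the short tubes the averages are almost affine and can be
  eliminated. This leaves an approximate Robin condition
  $f'(0)\approx Mf(0)$ for the averages $f$ on the infinite tubes.
\item The matrix $M$ is the Robin part of the desired coupling plus
  $1/d$ times a penalty for its Dirichlet part. Hence $f$ almost
  satisfies the desired conditions.
\end{enumerate}
Apart from one-dimensional calculus, the argument uses only the bound
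$1/\abs{\Im z}$ for a self-adjoint resolvent and the Poincar\'e and trace
inequalities on fixed compact manifolds. It gives the error
$\Err(d^{1/2}+\eps/d^2)$, which implies~\eqref{eq:old} and allows every
$\alpha<1/2$.

Let us say what is borrowed. The web and its parameters come
from~\cite{CET10}, and the manifold model from~\cite{EP09,EP13}.
Averaging combined with Poincar\'e inequalities is the standard tool of
the papers on the Kirchhoff limit quoted above. That the averages jump at
a junction by $\eps$ times the size of the fluxes is familiar from
matched asymptotics~\cite{JS08}. The elimination in step~(2) is
essentially the formal calculation by which the parameters were found
in~\cite[Sec.~3]{CET10}; see also~\cite{TC12} for scattering solutions.
Our contribution is to carry out this calculation on the manifold with
errors uniform in the right-hand side, so that it proves the theorem by
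itself.

In Section~\ref{sec:graph} we introduce the matrix $M$ and read off the
parameters from it. Section~\ref{sec:mfd} describes the manifolds and
the operators. The estimates leading to the main result,
Theorem~\ref{thm:main}, occupy Section~\ref{sec:conv}, and
Section~\ref{sec:ex} contains two examples.

%----------------------------------------------------------------------
\section{The approximation on the graph level}
\label{sec:graph}
%----------------------------------------------------------------------

Let $\Gamma(0)$ be the star graph with $n$ half-lines, so that
$\Lsqr(\Gamma(0))=\Lsqr(\R_+,\C^n)$. Given $0\le m\le n$, a Hermitian
matrix $S\in\C^{m\times m}$ and a matrix $T\in\C^{m\times(n-m)}$, put
\begin{equation*}
  P:=\begin{pmatrix} I_m & T\end{pmatrix},\qquad
  Q:=\begin{pmatrix} -T^* & I_{n-m}\end{pmatrix},\qquad
  \hat S:=\begin{pmatrix} S&0\\0&0\end{pmatrix}\in\C^{n\times n}.
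\end{equation*}
Let $H$ act as $f\mapsto-f''$ on those $f\in\Sob^2(\R_+,\C^n)$ for which
\begin{equation}
  \label{eq:st}
  P\bigl(f'(0)-\hat Sf(0)\bigr)=0,\qquad Qf(0)=0 .
\end{equation}
This is the parametrisation in which the theorem of~\cite{EP13} is
stated. The operator $H$ is self-adjoint, and row reduction brings every
self-adjoint vertex coupling to the form~\eqref{eq:st} after the edges
are renumbered~\cite[Thm.~2.1]{CET10}.

We fix $z\in\C\setminus\R$ and write $R(z):=(H-z)^{-1}$. Positive
constants $c$, $C$, and those implied by $\Err(\cdot)$, depend only on
$z$, $S$, $T$ and the unscaled manifolds chosen in
Section~\ref{sec:mfd}.

For $0<d\le1$ consider the Hermitian matrix
\begin{equation}
  \label{eq:M}
  M=M(d):=\hat S+\frac1d\,Q^*Q .
\end{equation}
As in the classical penalty method, the Robin condition $f'(0)=Mf(0)$
is a good substitute for~\eqref{eq:st}, even if it holds only
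approximately.

\begin{lemma}
  \label{lem:robin}
  If $f\in\Sob^2(\R_+,\C^n)$ and $-f''-zf=h$, then
  \begin{equation*}
    \norm{f-R(z)h}\le C\bigl(\abs{f'(0)-Mf(0)}+d\,\abs{f'(0)}\bigr).
  \end{equation*}
\end{lemma}

\begin{proof}
  Put $\rho:=f'(0)-Mf(0)$. Since $PQ^*=0$, and since the last $n-m$ rows
  of $M$ form the matrix $Q/d$, we have
  \begin{equation*}
    P\bigl(f'(0)-\hat Sf(0)\bigr)=P\rho,\qquad
    \abs{Qf(0)}\le d\bigl(\abs{f'(0)}+\abs\rho\bigr).
  \end{equation*}
  The two left-hand sides do not change if we subtract $R(z)h$ from $f$.
  The difference is a square integrable solution of the homogeneous
  equation, so it equals $\e^{-\kappa s}\xi$ with $\xi\in\C^n$,
  $\kappa^2=-z$ and $\Re\kappa>0$. The linear map
  $\xi\mapsto(P(-\kappa\xi-\hat S\xi),Q\xi)$ does not depend on $d$, and
  it is injective because $z$ is not an eigenvalue of $H$. Hence
  $\abs\xi\le C(\abs\rho+d\abs{f'(0)})$.
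\end{proof}

We next describe a graph $\Gamma(d)$ which produces the matrix $M$. Take
$n$ disjoint half-lines, the \emph{outer edges}, with endpoints
$v_1,\dots,v_n$. Fix a set $E$ of pairs $\{j,k\}$, $j\ne k$, containing
all those for which $M_{jk}(d)$ is not identically zero. For
$e=\{j,k\}\in E$ join $v_j$ to $v_k$ by an \emph{inner edge} of length
$2d$ with midpoint $v_e$. Write $N_j:=\{k:\{j,k\}\in E\}$.

For $e=\{j,k\}\in E$ choose real numbers $\tau_e$ and $A_{jk}=-A_{kj}$
with
\begin{subequations}
\label{eq:par}
\begin{equation}
  \label{eq:par.a}
  \tau_e\,\e^{2\im dA_{jk}}=-dM_{jk};
\end{equation}
if $M_{jk}\equiv0$, take $\tau_e:=d^2$ and $A_{jk}:=0$ instead. The
number $A_{jk}$ will be the vector potential on $e$, directed from $v_j$
to $v_k$. To the vertices $v=v_e$ and $v=v_j$ we assign the strengths
$w_v$ given by
\begin{equation}
  \label{eq:par.w}
  w_e:=\frac1d\Bigl(\frac1{\tau_e}-2\Bigr),\qquad
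  w_j:=M_{jj}-\frac1d\sum_{k\in N_j}\bigl(1-\tau_{\{j,k\}}\bigr).
\end{equation}
\end{subequations}
The function $d\mapsto dM_{jk}$ is affine. Unless it vanishes
identically, it therefore satisfies $cd\le\abs{dM_{jk}}\le C$ for small
$d$. So for small $d$ the strengths are well defined, and in all cases
\begin{equation}
  \label{eq:bounds}
  \tau_e=\Err(1),\qquad w_v\ge-Cd^{-2},\qquad
  -d^{-1}\tau_e\,\e^{2\im dA_{jk}}=M_{jk}+\Err(d).
\end{equation}

\begin{remark}
  \label{rem:same}
  The graph and the parameters of~\cite{CET10} and~\cite[Sec.~2]{EP13}
  are of this form. Indeed,
  \begin{equation*}
    dM=\begin{pmatrix} dS+TT^*&-T\\-T^*&I_{n-m}\end{pmatrix},
  \end{equation*}
  so their set of inner edges is an admissible $E$. Let
  $\langle a\rangle$ be $\abs a$ if $\Re a\ge0$ and $-\abs a$ otherwise,
  and number the columns of $T$ from $m+1$ to $n$. Their formulae result
  from~\eqref{eq:par} on choosing the signs so that
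  $\tau_{\{j,k\}}=\langle T_{jk}\rangle$ for $j\le m<k$ and
  $\tau_{\{j,k\}}=-\langle(dS+TT^*)_{jk}\rangle$ for $j,k\le m$. On an
  inner edge with $M_{jk}\equiv0$ those formulae give no finite $w_e$;
  the choice $\tau_e=d^2$ covers this case too.
\end{remark}

%----------------------------------------------------------------------
\section{Schr\"odinger operators on the manifolds}
\label{sec:mfd}
%----------------------------------------------------------------------

\subsection{The manifold and the quadratic form}
\label{sec:model}

We use the model of~\cite[Sec.~3.2]{EP13}. For each edge $e$, outer or
inner, fix a compact connected Riemannian manifold $Y_e$ of dimension
$\nu\ge1$ and volume one. For each $v=v_j$ fix a compact connected
Riemannian manifold $X_v$ of dimension $\nu+1$. Its boundary contains
disjoint isometric copies of the $Y_e$ with $e$ adjacent to $v$, and near
these the metric is a product. Circles and spheres with holes are an
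example. We also allow $Y_e$ to have a boundary and $X_v$ to have further
boundary, provided the boundaries are Lipschitz.

Write $\eps X$ for a manifold $X$ with its metric multiplied by $\eps^2$.
For $0<\eps<d$, the manifold $X_\eps$ is obtained by gluing the outer
cylinders $\R_+\times\eps Y_e$ and the inner cylinders
$[-d,d]\times\eps Y_e$ to the manifolds $\eps X_{v_j}$ in the pattern of
$\Gamma(d)$.

We call $B_v:=\eps X_v$ the \emph{block} at $v$. The middle part
$[-\eps,\eps]\times\eps Y_e$ of an inner cylinder is also regarded as a
block $B_v$, with $v=v_e$ and $X_v:=[-1,1]\times Y_e$. From now on $v$
runs over both kinds of vertices. The electric potential is
\begin{equation*}
  W:=\frac{w_v}{\eps\vol X_v}\quad\text{on }B_v,\qquad
  W:=0\quad\text{outside the blocks};
\end{equation*}
thus $W=w_e/(2\eps)$ on a middle block. The vector potential is
$A:=A_{jk}\dd s$ on the whole inner cylinder over $\{j,k\}$, where
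$s\in[-d,d]$ increases from $v_j$ to $v_k$, and $A:=0$ elsewhere. For
fixed $\eps$ and $d$ both potentials are bounded, so the form
\begin{equation*}
  \mathfrak h_\eps(u):=\int_{X_\eps}
  \bigl(\abs{\mathrm du+\im Au}^2+W\abs u^2\bigr),
  \qquad u\in\Sob^1(X_\eps),
\end{equation*}
is closed and semibounded. Let $H_\eps$ be the associated self-adjoint
operator, which has Neumann conditions if $X_\eps$ has a boundary, and
let $R_\eps(z):=(H_\eps-z)^{-1}$.

The identification map is the isometry
$J\colon\Lsqr(\Gamma(0))\to\Lsqr(X_\eps)$ given by
$Jf:=\eps^{-\nu/2}f_j(s)$ on the $j$-th outer cylinder and $Jf:=0$
elsewhere. In~\cite{EP13} the map $J$ is defined on the inner edges as
well, but $R(z)$ is extended to them by zero, so $JR(z)J^*$ is the same
operator there and here.

\subsection{Averages over blocks and tubes}
\label{sec:av}

Removing the blocks leaves cylinders on which $W=0$; we call them
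\emph{tubes}. There are $n$ outer tubes, and two \emph{short tubes}
$(j,k)$ and $(k,j)$ for each $e=\{j,k\}\in E$. The tube $(j,k)$ leads
from the block at $v_j$ to the block at $v_e$ and has length
$\ell:=d-\eps$. We write $t\sim v$ if the tube $t$ ends at $B_v$.

Two unitary transformations simplify the notation. First, we divide the
volume measure by $\eps^\nu$ and multiply functions by $\eps^{\nu/2}$.
Then every cross-section has measure one, $B_v$ has measure
$\eps\vol X_v$, and $J^*$ takes cross-sectional means on the outer
tubes. Second, we multiply functions on each inner cylinder by
$\e^{\im A_{jk}s}$, $s\in[-d,d]$. This does not affect $J$ and turns the
form into
\begin{equation*}
  \mathfrak h_\eps(u)=\norm{\nabla u}^2+\iprod{Wu}u,\qquad u\in\Dom,
\end{equation*}
where $\nabla$ is the gradient taken on each block and tube separately.
The domain $\Dom$ consists of the functions which are $\Sob^1$ on each
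piece and whose trace from the tube $t\sim v$ is $\omega_{tv}$ times
their trace from $B_v$. Here
\begin{equation*}
  \omega_{tv}:=\omega_{jk}:=\e^{-\im dA_{jk}}
  \quad\text{if } t=(j,k),\ v=v_j,
  \qquad \omega_{tv}:=1\quad\text{otherwise}.
\end{equation*}
We work in this representation from now on, and parametrise the tube
$(j,k)$ by $s\in[0,\ell]$, starting at $v_j$.

For $u\in\Lsqr(X_\eps)$ let $[u]_v$ be the mean of $u$ over $B_v$, and
let $u_t(s)$ be its mean over the cross-section of the tube $t$ at $s$.
Put $u^\perp:=u-[u]_v$ on $B_v$ and $u^\perp:=u-u_t$ on $t$. If
$u\in\Dom$, then $u_t\in\Sob^1$, and $u_t(v)$ denotes its value at the
end adjacent to $B_v$.

\begin{lemma}
  \label{lem:poincare}
  For $u\in\Dom$ and $t\sim v$ we have
  \begin{equation*}
    \norm{u^\perp}\le C\eps\norm{\nabla u^\perp},\qquad
    \abs{u_t(v)-\omega_{tv}[u]_v}\le C\eps^{1/2}\norm{\nabla u^\perp}.
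  \end{equation*}
\end{lemma}

\begin{proof}
  The first bound is the Poincar\'e inequality on the blocks $\eps X_v$
  and on the cross-sections $\eps Y_e$, whose first non-zero Neumann
  eigenvalues are constant multiples of $\eps^{-2}$. The left-hand side
  of the second is the modulus of the mean of $u|_{B_v}-[u]_v$ over the
  interface with $t$. By the trace and Poincar\'e inequalities on the
  unscaled manifold $X_v$, its square is at most
  $C\int_{X_v}\abs{\mathrm du}^2$. In our normalisation this equals
  $C\eps\int_{B_v}\abs{\nabla u^\perp}^2$.
\end{proof}

%----------------------------------------------------------------------
\section{Convergence of the resolvents}
\label{sec:conv}
%----------------------------------------------------------------------

Throughout this section we assume that
\begin{equation*}
  \eta:=d^{1/2}+\eps/d^2
\end{equation*}
is sufficiently small. Then $d$, $\eps/d^2$ and $\eps/d$ are small as
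well.

\subsection{Vertex conditions for the averages}

Let $\norm g\le1$, and put $u:=R_\eps(z)g$ and $F:=g+zu$. All estimates
below are uniform in $g$. By self-adjointness $\norm u+\norm F=\Err(1)$,
and
\begin{equation}
  \label{eq:weak}
  \iprod{\nabla u}{\nabla\phi}+\iprod{Wu}\phi=\iprod F\phi,
  \qquad\phi\in\Dom .
\end{equation}
Taking $\phi$ supported inside a tube $t$ and depending on $s$ only, we
find
\begin{equation}
  \label{eq:ode}
  -u_t''=F_t,\qquad\text{hence}\qquad\norm{u_t}+\norm{u_t''}=\Err(1).
\end{equation}
In particular, the vector $f:=J^*u$ of the averages on the outer tubes is
bounded in $\Sob^2(\R_+,\C^n)$, and we have
\begin{equation}
  \label{eq:outer}
  -f''-zf=J^*g,\qquad\sup\abs f+\sup\abs{f'}=\Err(1).
\end{equation}
We write $x_v:=[u]_v$, abbreviated to $x_j$ and $x_e$ for $v=v_j$ and
$v=v_e$. By $\partial u_t(v)$ we mean the derivative of $u_t$ at the end
adjacent to $B_v$, taken in the direction into the tube. Finally, let
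\begin{equation*}
  p:=1+\max_t\,\sup\abs{u_t'} .
\end{equation*}
This number is finite by~\eqref{eq:ode}; it will be estimated in
Proposition~\ref{prp:robin}.

\begin{lemma}
  \label{lem:delta}
  For every vertex $v$ we have
  \begin{align}
    \label{eq:flux}
    \sum_{t\sim v}\conj{\omega_{tv}}\,\partial u_t(v)
      &=w_vx_v+\Err(\eps^{1/2}),\\
    \label{eq:cont}
    u_t(v)&=\omega_{tv}x_v+\Err(\eps p)\qquad(t\sim v).
  \end{align}
  Moreover, $\norm{u^\perp}=\Err(\eps^{3/2}p)$.
\end{lemma}

\begin{proof}
  In~\eqref{eq:weak}, split $u$ and $\phi$ into their averages and the
  remainders $u^\perp$, $\phi^\perp$. The mixed terms on the left vanish,
  because $W$ is constant on each block and $\partial_su^\perp$,
  $\partial_s\phi^\perp$ have mean zero on the cross-sections of the
  tubes. Integrating $u_t'\,\conj{\phi_t'}$ by parts and
  using~\eqref{eq:ode}, we get
  \begin{multline}
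    \label{eq:green}
    \iprod{\nabla u^\perp}{\nabla\phi^\perp}
    +\iprod{Wu^\perp-F}{\phi^\perp}
    +\sum_v\Bigl(w_vx_v-\int_{B_v}F\Bigr)\conj{[\phi]_v}\\
    =\sum_v\sum_{t\sim v}\partial u_t(v)\,\conj{\phi_t(v)} .
  \end{multline}
  First let $\phi\in\Dom$ be equal to one on $B_v$, zero on the other
  blocks, and a function of $s$ alone on each tube. Then $\phi^\perp=0$,
  so
  \begin{equation}
    \label{eq:flux.exact}
    w_vx_v-\int_{B_v}F=\sum_{t\sim v}\conj{\omega_{tv}}\,\partial u_t(v).
  \end{equation}
  As $B_v$ has measure $\Err(\eps)$, the Cauchy--Schwarz inequality
  gives~\eqref{eq:flux}.

  Next take $\phi=u$ in~\eqref{eq:green} and
  insert~\eqref{eq:flux.exact}. With $q:=\norm{\nabla u^\perp}$ the
  result is
  \begin{equation*}
    q^2+\iprod{Wu^\perp}{u^\perp}=\iprod F{u^\perp}
    +\sum_v\sum_{t\sim v}\partial u_t(v)\,
      \conj{\bigl(u_t(v)-\omega_{tv}x_v\bigr)} .
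  \end{equation*}
  By~\eqref{eq:bounds} we have $W\ge-C\eps^{-1}d^{-2}$, so
  Lemma~\ref{lem:poincare} yields
  \begin{equation*}
    (1-C\eps d^{-2})\,q^2\le C\eps q+C\eps^{1/2}pq .
  \end{equation*}
  Since $\eps/d^2$ is small and $p\ge1$, it follows that
  $q=\Err(\eps^{1/2}p)$. Another application of
  Lemma~\ref{lem:poincare} gives the two remaining claims.
\end{proof}

\subsection{Elimination of the inner edges and the main result}

What is left is a calculation in one dimension.

\begin{proposition}
  \label{prp:robin}
  We have $p=\Err(1/d)$, all the averages $x_v$ and $u_t(s)$ are
  $\Err(1)$, and
  \begin{equation*}
    f'(0)=Mf(0)+\Err(\eta).
  \end{equation*}
\end{proposition}

\begin{proof}
  Put $r:=\eps p+d^{3/2}$, and let $e=\{j,k\}\in E$ and $t=(j,k)$.
  By~\eqref{eq:ode} and the Cauchy--Schwarz inequality, $u_t'$ varies by
  $\Err(d^{1/2})$ along $t$. Thus
  $\ell u_t'(s)=u_t(\ell)-u_t(0)+\Err(d^{3/2})$. Using $d=\ell+\eps$
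  and~\eqref{eq:cont}, we obtain
  \begin{equation}
    \label{eq:slope}
    d\cdot u_{(j,k)}'(s)=x_e-\omega_{jk}x_j+\Err(r),
    \qquad0\le s\le\ell .
  \end{equation}
  Multiply~\eqref{eq:flux} at $v_e$ by $d$ and insert~\eqref{eq:slope}
  for the two adjacent tubes. Since $\partial u_t(v_e)=-u_t'(\ell)$ and
  $d\eps^{1/2}\le r$, this gives
  $\omega_{jk}x_j+\omega_{kj}x_k=(2+dw_e)x_e+\Err(r)$. But
  $2+dw_e=1/\tau_e$ and $\tau_e=\Err(1)$, so
  \begin{equation}
    \label{eq:mid}
    x_e=\tau_e\,(\omega_{jk}x_j+\omega_{kj}x_k)+\Err(r).
  \end{equation}

  We can now bound $p$. By~\eqref{eq:cont} on the outer tubes
  and~\eqref{eq:outer},
  \begin{equation}
    \label{eq:xj}
    x_j=f_j(0)+\Err(r)=\Err(1+r).
  \end{equation}
  Then~\eqref{eq:mid} gives $x_e=\Err(1+r)$, and~\eqref{eq:slope}
  together with~\eqref{eq:outer} gives $dp\le C(1+\eps p)$. As $\eps/d$
  is small, we conclude that $p=\Err(1/d)$, and hence $r=\Err(d\eta)$.
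  In particular $x_v=\Err(1)$ for all $v$. On a short tube
  $\abs{u_t(s)}\le\abs{u_t(0)}+dp=\Err(1)$ by~\eqref{eq:cont}, and the
  outer tubes are covered by~\eqref{eq:outer}.

  Finally, insert~\eqref{eq:slope} and then~\eqref{eq:mid}
  into~\eqref{eq:flux} at $v_j$. Since $\eps^{1/2}\le\eta$ and
  $\conj{\omega_{jk}}\,\omega_{kj}=\e^{2\im dA_{jk}}$, we find
  \begin{align*}
    f_j'(0)
    &=w_jx_j+\frac1d\sum_{k\in N_j}
       \bigl(x_j-\conj{\omega_{jk}}\,x_{\{j,k\}}\bigr)+\Err(\eta)\\
    &=\Bigl(w_j+\frac1d\sum_{k\in N_j}(1-\tau_{\{j,k\}})\Bigr)x_j
      -\frac1d\sum_{k\in N_j}\tau_{\{j,k\}}\e^{2\im dA_{jk}}x_k
      +\Err(\eta).
  \end{align*}
  By~\eqref{eq:par.w} and~\eqref{eq:bounds} this equals
  $\sum_{k=1}^nM_{jk}x_k+\Err(\eta)$. As $M=\Err(1/d)$, replacing $x_k$
  by $f_k(0)$ costs $\Err(r/d)=\Err(\eta)$ by~\eqref{eq:xj}.
\end{proof}

We now arrive at the main result.

\begin{theorem}
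  \label{thm:main}
  Let $H$ be the Laplacian on the star graph $\Gamma(0)$ with the vertex
  coupling~\eqref{eq:st}, let $H_\eps$ be the magnetic Schr\"odinger
  operator on $X_\eps$ with the parameters~\eqref{eq:par}, and let
  $z\in\C\setminus\R$. If $d$ and $\eps/d^2$ are sufficiently small, then
  \begin{equation}
    \label{eq:main}
    \norm{JR(z)J^*-R_\eps(z)}\le C\Bigl(d^{1/2}+\frac\eps{d^2}\Bigr).
  \end{equation}
  In particular, for $d=\eps^\alpha$ with $0<\alpha<1/2$,
  \begin{equation*}
    \norm{JR(z)J^*-R_\eps(z)}
    =\Err\bigl(\eps^{\min\{2-4\alpha,\,\alpha\}/2}\bigr)
    \qquad\text{as }\eps\to0 .
  \end{equation*}
\end{theorem}

\begin{proof}
  Let $g$, $u$ and $f$ be as above. Lemma~\ref{lem:robin},
  \eqref{eq:outer} and Proposition~\ref{prp:robin} give
  $\norm{f-R(z)J^*g}=\Err(\eta)$. The function $u-Jf-u^\perp$ vanishes on
  the outer tubes and equals $u_t$ or $x_v$ on the other pieces. It is
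  therefore $\Err(1)$ and supported in a set of measure $\Err(d)$, so its
  norm is $\Err(d^{1/2})$. Moreover,
  $\norm{u^\perp}=\Err(\eps^{3/2}/d)=\Err(d^{1/2})$ by
  Lemma~\ref{lem:delta}. Since $J$ is an isometry,
  \begin{equation*}
    \norm{u-JR(z)J^*g}\le\norm{u-Jf}+\norm{f-R(z)J^*g}=\Err(\eta)
  \end{equation*}
  uniformly for $\norm g\le1$, which is~\eqref{eq:main}.
\end{proof}

Since $2-4\alpha>1-13\alpha$, the theorem contains the
estimate~\eqref{eq:old}, and by Remark~\ref{rem:same} it applies to the
operators of~\cite{EP13}. The choice $\alpha=2/5$ gives
$\Err(\eps^{1/5})$, while the best case of~\eqref{eq:old} is
$\Err(\eps^{1/28})$.

\begin{remark}
  If there is an inner edge $\{j,k\}$ with $j\le m$, the exponent
  $\alpha/2$ obtained for $0<\alpha\le2/5$ is exact. Choose
  $\psi\in\dom H$ with $\psi_j(0)\ne0$ and $\norm{(H-z)\psi}=1$, and put
  $g:=J(H-z)\psi$. The proof of Lemma~\ref{lem:robin} gives
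  $f(0)=\psi(0)+\Err(\eta)$, so $\abs{u_{(j,k)}(0)}\to\abs{\psi_j(0)}$
  by~\eqref{eq:cont}. As $p=\Err(1/d)$, it follows that
  $\norm{u_{(j,k)}}\ge cd^{1/2}$, whereas $JR(z)J^*g$ vanishes on this
  tube. We make no claim of optimality for $\alpha>2/5$.
\end{remark}

\begin{remark}
  For the operator on $\Gamma(d)$ itself, with $\delta$ couplings of
  strengths $w_v$ and vector potentials $A_{jk}$, the
  relations~\eqref{eq:flux} and~\eqref{eq:cont} hold with $\eps=0$ by
  definition. The rest of the argument is unchanged. It thus reproves the
  norm-resolvent convergence of~\cite{CET10}, with error $\Err(d^{1/2})$
  in the operator norm.
\end{remark}

%----------------------------------------------------------------------
\section{Examples}
\label{sec:ex}
%----------------------------------------------------------------------

\subsection{The $\delta'_{\mathrm s}$ coupling}

For the $\delta'_{\mathrm s}$ coupling of strength $\beta\ne0$ we have
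$m=n$, and all entries of $S$ equal $1/\beta$. There is no penalty term,
so $M=S$. Taking $A_{jk}=0$ and $\tau_e=-d/\beta$ on every pair, we
obtain from~\eqref{eq:par.w}
\begin{equation*}
  w_e=-\frac\beta{d^2}-\frac2d,\qquad
  w_j=\frac{2-n}\beta-\frac{n-1}d,
\end{equation*}
in agreement with~\cite[Sec.~5.2]{EP13}. For $\beta>0$ the middle blocks
are deep wells, which show that the order $d^{-2}$ in~\eqref{eq:bounds}
does occur. They cause no difficulty in the proof, because the lower
bound on $W$ is applied only to $u^\perp$.

\subsection{A scale-invariant coupling with a phase}

Let $n=2$, $m=1$, $S=0$ and $T=\tau\e^{\im\theta}$ with $\tau>0$. The
conditions~\eqref{eq:st} read $f_2(0)=\conj Tf_1(0)$ and
$f_1'(0)+Tf_2'(0)=0$. Here $M$ consists of the penalty term alone, and
one inner edge $e=\{1,2\}$ suffices, with
\begin{equation*}
  A_{12}=\frac\theta{2d},\qquad w_e=\frac{1-2\tau}{\tau d},\qquad
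  w_1=\frac{\tau^2+\tau-1}d,\qquad w_2=\frac\tau d .
\end{equation*}

%----------------------------------------------------------------------
\end{document}
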